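\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Overlap-free words with squares at every position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an infinite overlap-free word on $k \geq 2$ letters
with at least $m$ squares beginning at every position if and only if
$m \leq k-2$. The case $k=3$, $m=1$ answers a question of Currie and
Rampersad. We also settle a question of Richomme for all alphabets with
more than two letters.
\end{abstract}

\section{Introduction}

A \emph{square} is a nonempty word of the form $xx$. An \emph{overlap} is
a word of the form $axaxa$, where $a$ is a letter and $x$ may be empty; we
call $|ax|$ its \emph{period}. A word is \emph{overlap-free} if no subword
of it is an overlap. For a real number $\alpha>2$, a word is
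$\alpha$~\emph{power-free} if each of its subwords with period $p$ has
length less than $\alpha p$. We write $\Sigma_k=\{0,1,\ldots,k-1\}$, and we
number the positions of a word from $0$.

Thue \cite{Thu12} proved that infinite overlap-free binary words exist.
Currie and Rampersad \cite{CR10} showed that every such word has a position
at which no square begins, although for each $\alpha>2$ some infinite
$\alpha$~power-free binary word has a square at every position. They asked
whether an infinite overlap-free \emph{ternary} word can have a square at
every position. Shallit \cite[Proposition~9]{Sha26} obtained overlap-free
ternary words with the weaker property of being concatenations of squares.
We answer the question affirmatively and find the exact bound for every
alphabet. Over $\Sigma_k$, an infinite overlap-free word can have $k-2$
squares at every position (Theorem~\ref{main}), but it cannot have $k-1$
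squares even at all sufficiently large positions (Theorem~\ref{upper}).

Richomme (see \cite{CR10}) asked for the infimum of those $\alpha>2$ for
which some infinite $\alpha$~power-free word has arbitrarily large squares
at every position. Currie and Rampersad found the value $7/3$ for two
letters and left larger alphabets open. We show that the infimum is $2$ for
three or more letters (Theorem~\ref{large}).

We shall often use the following observation. If $v$ is overlap-free and
$a$ is a letter, then $av$ contains an overlap if and only if some square
prefix of $v$ ends with $a$.

\section{Properties of the Thue--Morse word}

Let $\mu$ be the morphism $0\mapsto 01$, $1\mapsto 10$, and let
$\mathcal{T}$ be the set of finite subwords of its fixed point
\[
\mathbf{t}=0110100110010110\cdots .
\]
We use long words of $\mathcal{T}$ to join other words together, an idea
that also appears in work of Petrova and Shur \cite{PS21}. The only
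external result that we need is the following classical one
\cite{Mor21,Thu12}.

\begin{theorem}[Thue; Morse]
\label{tm}
Every word of $\mathcal{T}$ is overlap-free and occurs in all sufficiently
long words of $\mathcal{T}$.
\end{theorem}

In particular, every word of $\mathcal{T}$ can be extended on both sides
within $\mathcal{T}$. We have $111\notin\mathcal{T}$. Also
$11011\notin\mathcal{T}$, since it would have to extend to the overlap
$0110110$. On the other hand, $001101$ occurs in $\mu^3(10)$ and so belongs
to $\mathcal{T}$. We may therefore fix a left-infinite word
\[
\mathbf{L}=\cdots 001101
\]
all of whose finite subwords are in $\mathcal{T}$. By Theorem~\ref{tm},
each word of $\mathcal{T}$ occurs in $\mathbf{L}$ arbitrarily far to the
left.

Let $k\geq 3$. We call the letters $0,1$ \emph{binary} and the letters
$2,\ldots,k-1$ \emph{special}. The \emph{projection} $\pi(u)$ of a word $u$
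is obtained by erasing its special letters. Write
\[
\mathbf{t}=0\,\omega_1\omega_2\omega_3\cdots, \qquad |\omega_j|=j+1,
\]
so that $\omega_1=11$ and $\omega_2=010$. For $j\geq1$ define the
\emph{header}
\[
h_j=2\,\omega_1\,2\,\omega_2\cdots 2\,\omega_j\,22 .
\]
A \emph{block of rank} $j$ is a word over $\Sigma_k$ that begins with
$h_j$, ends with $1$, and whose projection is a suffix of $\mathbf{L}$ of
length at least $6$. It is \emph{plain} if it has the form $h_jr$ with $r$
binary. Since $\pi(h_j)\in\mathcal{T}$, there are arbitrarily long plain
blocks of every rank. In a concatenation of blocks, a \emph{boundary} is a
point at which one block ends and the next begins.

\begin{lemma}
\label{blocks}
\leavevmode
\begin{enumerate}
\item[(a)] If two blocks have different ranks, then neither is a prefix of
the other, and their longest common prefix ends with $2$.
\item[(b)] If $w$ is a concatenation of blocks, then its boundaries lie
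immediately after those letters $1$ of $w$ that begin an occurrence of
$111$ in $\pi(w)$, and nowhere else.
\end{enumerate}
\end{lemma}

\begin{proof}
If the ranks are $j<l$, then both blocks begin with
$2\omega_1\cdots2\omega_j2$. This is followed by $2$ in one and by a binary
letter in the other, which proves (a). The projection of a block begins
with $110$, ends with $01$, and does not contain $111$, which proves (b).
\end{proof}

The next two lemmas deal with overlaps that begin with a binary letter and
with a special letter, respectively.

\begin{lemma}
\label{binary}
Let $w$ be a concatenation of blocks, and let $O$ be an occurrence in $w$
of an overlap with period $p$ that begins with a binary letter. Then there
are two boundaries in the interior of $O$ at distance exactly $p$.
\end{lemma}

\begin{proof}
The word $Z=\pi(O)$ is an overlap. Let $q$ be its period and write
$Z=Z[0..2q]$. Letters at distance $q$ in $Z$ are at distance $p$ in $O$,
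and every boundary immediately follows a binary letter. It is thus enough
to find two boundaries in the interior of $Z$ at distance $q$. We have
$Z\neq111$, since otherwise $O=1211$.

An occurrence of $111$ in $Z$ other than the central one, $Z[q-1..q+1]$,
lies in $Z[0..q]$ or in $Z[q..2q]$. It is therefore repeated at distance
$q$, and Lemma~\ref{blocks}(b) gives the result. Two cases remain.

Case 1: $Z$ does not contain $111$. Since $Z\notin\mathcal{T}$, it crosses
a boundary, and it must end one letter after the first boundary that it
crosses. Hence $Z$ is a suffix of $\mathbf{L}1=\cdots0011011$. None of
$011$, $11011$, $0011011$ is an overlap, so $q\geq4$. Then
$Z[q-4..q]=Z[2q-4..2q]=11011$ is a subword of $\mathbf{L}$, which is
impossible.

Case 2: the only occurrence of $111$ in $Z$ is $Z[q-1..q+1]$. Then
$q\geq2$, there is a boundary after $Z[q-1]$, and there is no earlier
boundary in the interior of $Z$. Thus $Z[0..q-1]$ is a suffix of
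$\mathbf{L}$. It begins with $Z[q..q+1]=11$, so $q\geq 4$. Hence
$Z[2q-4..2q]=Z[q-4..q]=11011$, and so $Z[q..2q]$ crosses a boundary. As
$Z$ has no other occurrence of $111$, this boundary comes after $Z[2q-1]$.
These are the two required boundaries.
\end{proof}

\begin{lemma}
\label{special}
Let $u$ be a nonempty suffix of $\mathbf{L}$, let $a$ be a special letter,
and let $j\geq 1$. Then neither $a2uh_j$ nor $auh_j$ contains an overlap
that begins with a special letter.
\end{lemma}

\begin{proof}
List the binary words, possibly empty, that lie between consecutive special
letters. For $a2uh_j$ the list is
\[
\epsilon,\ u,\ \omega_1,\ \omega_2,\ \ldots,\ \omega_j,\ \epsilon,
\]
and for $auh_j$ the first term is omitted. An overlap beginning with a
special letter would give two equal adjacent nonempty stretches of terms in
this list. Since $u\neq 11$, the term $\omega_1$ occurs only once, and so
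it belongs to neither stretch. But the terms before $\omega_1$ are
distinct, and so are the terms after it.
\end{proof}

\section{Squares beginning at the same position}

In this section we bound the number of squares that an overlap-free word
can have at every position. We start with an elementary fact.

\begin{lemma}
\label{last}
Two distinct squares beginning at the same position of an overlap-free word
end with different letters.
\end{lemma}

\begin{proof}
Suppose that $zz$ is a proper prefix of $yy$ and that both end with $a$. If
$|y|\geq2|z|$, then $yy$ contains the overlap $azz$. Otherwise $y=zx$,
where $x$ is a nonempty prefix of $z$ that ends with $a$. Then $yy=zxzx$
contains the overlap $axx$.
\end{proof}

Thus at most $k-1$ squares begin at any position $i\geq1$ of an
overlap-free word over $\Sigma_k$. This bound cannot be attained
everywhere. To show this we use a word whose nested square prefixes prevent
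its extension to the left, in the manner of the maximal words of Bean,
Ehrenfeucht, and McNulty \cite{BEM79}. The case $k=2$ is due to Currie and
Rampersad \cite{CR10}.

\begin{theorem}
\label{upper}
Let $k\geq2$. Every infinite overlap-free word over $\Sigma_k$ has
infinitely many positions at which at most $k-2$ squares begin.
\end{theorem}

\begin{proof}
Suppose not. After deleting a prefix, we obtain an infinite overlap-free
word $\mathbf{w}$ with at least $k-1$ squares at every position. By
Lemma~\ref{last}, it has the following property.
\begin{quote}
$(*)$ For every $i\geq1$ and every letter $a\neq\mathbf{w}[i-1]$, some
square beginning at position $i$ ends with $a$.
\end{quote}

Put $b=k-1$. Define $z_0=0$ and $z_j=z_{j-1}z_{j-1}\,j$ for
$1\leq j\leq b$, and let $u=z_bz_b\,b$. We first check that $u$ is
overlap-free. Suppose inductively that $x=z_{j-1}z_{j-1}$ is overlap-free.
An overlap in $z_jz_j=xjxj$ must contain $j$, and hence both occurrences of
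$j$. It then ends with $j$, so it contains $j$ three times, which is
impossible. Thus $z_bz_b$ is overlap-free, and an overlap in $u$ would be a
suffix of $u$. Its last two letters $bb$ would also occur earlier in $u$.
But $bb$ occurs in $u$ only as a suffix.

We now show, by induction on length, that each nonempty suffix of $u$
occurs infinitely often in $\mathbf{w}$. For the suffix $b$ this follows
from $(*)$. Let $av$ be a suffix of $u$, where $a$ is a letter and $v$ is
nonempty, and suppose that $v$ occurs at position $i\geq1$. It suffices to
find an occurrence of $av$ at some position $\geq i-1$.

If $\mathbf{w}[i-1]=a$, we are done. Otherwise, by $(*)$, a square $yy$
ending with $a$ begins at position $i$. Since $av$ is overlap-free,
$|v|<2|y|$, and so $av$ is a prefix of $ayy$ and has period $|y|$. If
$|y|<|v|$, then the suffix $bb$ of $av$ also occurs $|y|$ letters earlier
in $av$, which is impossible. Hence $v$ is a prefix of $y$, and $av$ occurs
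at position $i+|y|-1$. This completes the induction.

In particular, $ju$ occurs in $\mathbf{w}$ for some letter $j$. But $u$
begins with $z_jz_j$, so $ju$ begins with an overlap, a contradiction.
\end{proof}

\section{Words with squares at every position}

We now show that Theorem~\ref{upper} is best possible. For $k=2$ the word
$\mathbf{t}$ suffices.

\begin{theorem}
\label{main}
For every $k\geq3$ there exist uncountably many infinite overlap-free words
over $\Sigma_k$ in which at least $k-2$ squares begin at every position.
\end{theorem}

\begin{proof}
A \emph{segment} of a word is a maximal nonempty stretch of consecutive
binary letters. A position of a finite word is \emph{deficient} if fewer
than $k-2$ squares of that word begin there. We construct words
$w_0,w_1,\ldots$, each a prefix of the next. Each $w_n$ will be a
concatenation of at least two blocks, the last of which is plain and of
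rank $2n+2$, and its final segment will have length greater than $|w_n|/2$.

Let $w_0$ consist of a plain block of rank $1$ followed by a sufficiently
long plain block of rank $2$.

Suppose that $w_n$ has been constructed. The position just before its last
block begins no square. Indeed, the suffix at this position begins with
$121120$, which excludes squares $zz$ with $|z|\leq3$. If $|z|\geq4$, then
the second $z$ would put $111$ in the projection of the last block. Hence
some block other than the last contains a deficient position. We obtain
$w_{n+1}$ as follows.

\begin{enumerate}
\item Take the first block of $w_n$ that contains a deficient position, and
let $i_n$ be the \emph{last} deficient position in that block. Write the
suffix of $w_n$ at position $i_n$ as $v_n=s_nC_n$, where $s_n$ is a
nonempty suffix of that block and $C_n$ consists of all the later blocks.

\item Let $c$ be the letter that precedes the suffix $\pi(s_n)$ in
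$\mathbf{L}$. Choose $a_n\in\{c,2,\ldots,k-1\}$ different from the last
letter of every square prefix of $v_n$ and, if $i_n>0$, different from
$w_n[i_n-1]$. This is possible because at most $(k-3)+1$ of the $k-1$
letters are excluded. Note that $\pi(a_ns_n)$ is a suffix of $\mathbf{L}$.

\item Choose a binary word $r_n$ with $|r_n|>|w_n|$ such that
$\pi(h_{2n+3}\,r_na_ns_n)$ is a suffix of $\mathbf{L}$. Put
\[
x_n=h_{2n+3}\,r_na_n, \qquad
s'_n=\begin{cases}
2\,\pi(s_n) & \text{if $s_n$ begins with a binary letter},\\
\pi(s_n) & \text{otherwise}.
\end{cases}
\]
Then $A_n=x_ns_n$ and $B_n=x_ns'_n$ are blocks of rank $2n+3$. The words
$s_n$ and $s'_n$ begin with different letters, so the longest common prefix
of $A_n$ and $B_n$ is $x_n$, and neither block is a prefix of the other.

\item Let $P_n$ be a sufficiently long plain block of rank $2n+4$, and put
\[
w_{n+1}=w_n\,A_n\,C_n\,B_n\,P_n .
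\]
\end{enumerate}

Let $y_n=v_nx_n$. The suffix of $w_{n+1}$ at position $i_n$ is
$y_ny_ns'_nP_n$, so this position gains a square. The letter before this
occurrence of $y_ny_n$, if there is one, differs from the last letter $a_n$
of $y_n$. The letter after it differs from the first letter of $y_n$. Thus
its period $|y_n|$ extends neither to the left nor to the right.

Since $C_n$ is a final portion of the sequence of blocks of $w_n$, the
following properties of that sequence hold by induction on $n$.
\begin{enumerate}
\item[(i)] Two distinct blocks of the same rank are $A_m$ and $B_m$ for
some $m$. The last block occurs only once.
\item[(ii)] Between two occurrences of the same block there is a block of
higher rank.
\item[(iii)] Every occurrence of the block $A_m$ is followed by the blocks
of $C_m$ and then by $B_m$. Every occurrence of the block $B_m$ is followed
by $P_m$.
\end{enumerate}

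\medskip
\noindent{\bf Claim:} Every $w_n$ is overlap-free.
\medskip

We first make an observation about an occurrence $O$ of an overlap with
period $p$ that begins with a special letter. Its first, middle, and last
letters are all special. Hence any segment that meets $O$ lies inside one
half of $O$, and there is an equal segment at distance $p$ in the other
half. In particular, $O$ does not meet the final segment.

The word $w_0$ has just one boundary, so by Lemma~\ref{binary} an overlap
in $w_0$ begins with a special letter. The segment following $h_1$ has
length at least $4$ and equals no other segment. The overlap therefore lies
in $h_1$ or $h_2$, contrary to Lemma~\ref{special}.

Now assume that $w_n$ is overlap-free. By the choice of $a_n$, the word
$a_nv_n$ is also overlap-free. Suppose that $w_{n+1}$ contains an overlap.
Choose an occurrence $O$ of an overlap that begins as far to the right as
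possible, and let $p$ be its period. By this choice, the period $p$ does
not extend beyond the right end of $O$.

\medskip
Case 1: $O$ begins with a special letter. Let $f$ be the final segment of
$w_n$. In
\[
w_{n+1}=w_n\;h_{2n+3}\,r_n\,a_nv_n\;h_{2n+3}\,r_n\,a_ns'_n\;P_n,
\]
call the following four segments \emph{long}: the copies of $f$ that end
the displayed $w_n$ and $v_n$, and the two segments that begin with the
displayed copies of $r_n$. The latter two are longer than $f$.

Apart from these and the final segment, all segments are shorter than $f$.
To see this, recall that $|f|>|w_n|/2$ and that $s_n$ lies before $f$ in
$w_n$. Moreover, the segments in the new headers have length at most
$2n+5$, and $2n+5<|h_{2n+2}|<|f|$.

Suppose that $O$ meets a long segment. By our observation, it contains
either both copies of $f$ or both of the other long segments, at distance
$p$. In each case the two segments begin inside the square $y_ny_n$ at
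position $i_n$, at distance $|y_n|$. So $p=|y_n|$, and $O$ shares more than
$p$ positions with this square. Their union then has period $p$. Since
$|O|>2p$, the period of the square extends to the left or to the right,
which is impossible.

Thus $O$ meets no long segment. It is then a subword of one of
\[
w_n,\qquad h_{2n+3},\qquad a_nv_n,\qquad a_ns'_nh_{2n+4}.
\]
The first and third words are overlap-free. Lemma~\ref{special} excludes
the other two; note that if $a_n$ is binary, then $O$ cannot begin with it.

\medskip
Case 2: $O$ begins, and hence ends, with a binary letter. By
Lemma~\ref{binary}, there are two boundaries in the interior of $O$ at
distance $p$. Compare the sequences of blocks that start at these two
boundaries. Since the last block occurs only once, there is a first place
at which they differ. Let $D$ and $F$ be the blocks at that place, where
$F$ begins $p$ letters after $D$.

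Neither of $D$ and $F$ is a prefix of the other. Since its period does not
extend to the right, $O$ ends inside $F$, exactly at the end of the longest
common prefix of $D$ and $F$. This prefix thus ends with a binary letter.
By Lemma~\ref{blocks}(a) and (i), we have $\{D,F\}=\{A_m,B_m\}$ for some
$m\leq n$, and the common prefix is $x_m$.

Write $D=x_md$, and let $E$ be the concatenation, possibly empty, of the
blocks between $D$ and $F$. Then $p=|dEx_m|$ and
\[
O=a_m\,(dEx_m)(dEx_m)=a_m\,d\,E\,D\,E\,x_m .
\]
The first copy of $E$ is preceded by the letter $1$ and followed by $D$.
By Lemma~\ref{blocks}(b), it consists of the same blocks of $w_{n+1}$ as
the second copy. Applying (ii) to a block of highest rank in $E$, we see
that every block of $E$ has lower rank than $D$. So $D$ is not followed by
$P_m$, and (iii) gives $D=A_m$, $E=C_m$, and $F=B_m$. Therefore
\[
O=a_ms_m\,C_mA_mC_m\,x_m=a_my_my_m,
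\]
where $C_mA_mC_mB_m$ is made up of consecutive blocks of $w_{n+1}$.

If $m=n$, then, as the block $A_n$ occurs only once, the square $y_ny_n$ at
position $i_n$ is preceded by $a_n$. This contradicts the choice of $a_n$.

So $m<n$, and none of the blocks of $C_mA_mC_mB_m$ is $A_n$, $B_n$, or
$P_n$. These blocks do not lie in the prefix $w_n$, since $w_n$ is
overlap-free. Hence they lie in the copy of $C_n$ that follows $A_n$. Since
$a_ns_nC_n$ is overlap-free, $O$ begins strictly before the suffix $a_ns_n$
of $A_n$. The prefix $a_ms_m$ of $O$ thus contains that suffix and at least
one earlier letter. It cannot also contain the block after $A_n$, because
$\pi(a_ms_m)$ is a suffix of $\mathbf{L}$ and so does not contain $111$.
It follows that $s_n$ is a proper suffix of $s_m$ and that $C_m$ is a
prefix of $C_n$.

Now $s_nC_m$ is a suffix of $w_m$ that begins in the same block as position
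$i_m$ and strictly to its right. By the choice of $i_m$, it has at least
$k-2$ square prefixes. But $s_nC_m$ is a prefix of $v_n$, and position
$i_n$ is deficient in $w_n$. This contradiction proves the claim.

\medskip
The words $w_n$ therefore converge to an infinite overlap-free word
$\mathbf{w}$. Suppose that fewer than $k-2$ squares begin at some position
of $\mathbf{w}$, and let $D$ be the first block containing such a position.
For all large $n$, no earlier block contains a deficient position of $w_n$,
and so $i_n$ lies in $D$. Each such step adds a square at a deficient
position of $D$. This can happen at most $(k-2)|D|$ times, a contradiction.

Finally, there are infinitely many choices for $P_n$ at each step. By
Lemma~\ref{blocks}(b), the word $\mathbf{w}$ determines its blocks, so we
obtain uncountably many words.
\end{proof}

We turn to Richomme's question. He observed, using a lemma of Ilie
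\cite{Ili07}, that no overlap-free word has arbitrarily large squares at
every position (see \cite{CR10}); for finite alphabets this also follows
from Lemma~\ref{last}. Over three letters, any exponent greater than $2$
suffices. As in \cite{CR10}, the squares come from longer and longer
repetitions at the beginning of the word.

\begin{theorem}
\label{large}
For every real $\alpha>2$ there is an infinite $\alpha$~power-free ternary
word in which arbitrarily large squares begin at every position.
\end{theorem}

\begin{proof}
For $j\geq0$ let $c_j=\mu^{2j}(00)\in\mathcal{T}$. If $j<l$, then $c_l$
begins with $\mu^{2j}(01)$ and ends with $\mu^{2j}(10)$, so $c_j$ is
neither a prefix nor a suffix of $c_l$.

Put $u_0=2$. Given $u_j$, use Theorem~\ref{tm} to choose
$b_j\in\mathcal{T}$ that begins and ends with $c_j$ and satisfies
\begin{equation}
\label{size}
3|u_j|+2|c_j|<(\alpha-2)|b_j|.
\end{equation}
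Put $u_{j+1}=u_jb_ju_jb_ju_j$, and let $\mathbf{u}$ be the limit of the
$u_j$. A square of length $2|u_jb_j|$ begins at each position $i<|u_j|$.
So arbitrarily large squares begin at every position of $\mathbf{u}$.

The segments of $\mathbf{u}$ are copies of the words $b_j$, separated by
single letters $2$. For each $m$, the word $\mathbf{u}$ consists of copies
of $u_{m+1}$ separated by segments $b_l$ with $l>m$. Also, if $j<l$, then
any common prefix or common suffix of $b_j$ and $b_l$ is shorter than
$c_j$.

Suppose that $\mathbf{u}$ has a subword $z$ with period $p$ and
$|z|\geq\alpha p$. Then $z$ contains an overlap, so $z\notin\mathcal{T}$
and $z$ contains a $2$. Hence every subword of $z$ of length $p$ contains
a $2$. Write $z=gz'g'$, where $z'$ runs from the first $2$ of $z$ to the
last. Then $|g|,|g'|<p$, and $z'$ contains at least one complete segment.
Let $m$ be the largest index of a segment $b_m$ in $z'$. Then $p>|b_m|$,
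and $z'$ lies within one of the copies of $u_{m+1}$ described above.

If $g$ extends beyond this copy, then $g$ is a suffix of some $b_l$ with
$l>m$. The prefix $g2$ of $z$ occurs again $p$ letters later, so $g$ is
also a suffix of a segment $b_j$ of $z'$, where $j\leq m$. Thus
$|g|<|c_m|$. The symmetric argument applies to $g'$. By (\ref{size}),
\[
|z|\leq|u_{m+1}|+2|c_m|=2|b_m|+3|u_m|+2|c_m|<\alpha|b_m|<\alpha p,
\]
a contradiction.
\end{proof}

The squares added in the proof of Theorem~\ref{main} grow at least
exponentially from one step to the next. This leaves the following problem.

\begin{quote}
In an infinite overlap-free ternary word with a square at every position,
how slowly can the length of the shortest square at position $i$ grow
with $i$?
\end{quote}

\end{document}
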